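\documentclass[aps,pre,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\Svec}{\mathbf{S}}
\newcommand{\VC}{\mathcal{V}}
\newcommand{\bT}{\beta_T}
\newcommand{\bTc}{\beta_{T,c}}
\newcommand{\Eref}[1]{Eq.~(\ref{eq:#1})}
\newcommand{\Sref}[1]{Section~\ref{sec:#1}}
\newcommand{\Aref}[1]{App.~\ref{sec:#1}}

\begin{document}

\title{Rigorous bounds on the critical behaviour of the Brownian Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many models of active matter consist of moving particles whose internal state aligns with that of their neighbours. The simplest is the Brownian Potts Model, where particles diffuse regardless of their state. Its critical behaviour has so far been studied by simulation, scaling arguments and perturbative field theory. We prove, for the particle model itself, that the exponents of a transition driven by the density obey $\nu\max(d,d+z-2)\ge2$, for any number of states $q$, any dimension $d\ge2$ and any hopping length. Whenever $\alpha=2-d\nu$ is positive, the Model~C value $2+\alpha/\nu$ is therefore a lower bound on $z$, even though there is no detailed balance. For $d=2$ and $z>2$ the bound gains a logarithm, so that the relation $\nu=2/(d+z-2)$, recently found near four dimensions, cannot hold there with conventional scaling. For $q=2$ we further prove a finite size criterion for the disordered phase. It implies that a dilute system is disordered at every temperature, and it extends the bound to transitions driven by the temperature, at almost every critical temperature.
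\end{abstract}

\maketitle

\section{Introduction}

Flocking models such as the Vicsek Model \cite{Vicsek} differ from magnets in two ways: Their particles keep changing interaction partners, and their motion depends on their orientation. The \emph{Brownian Potts Model} of Woo, Rieger and Noh \cite{Woo} retains only the first. Its particles perform independent random walks and align their $q$-state spins with whichever particles happen to be nearby. Because the spins do not act back on the positions, detailed balance is broken and the stationary state is unknown.

Woo \textit{et al.} simulated this model in two dimensions. They found static Ising exponents for $q=2$, but a correlation length exponent $\nu$ close to $1$ for $q=3$ and $q=4$, where the equilibrium values are $5/6$ and $2/3$. Chen and Pruessner \cite{Chen} revisited $q=2$. They searched numerically for the mean-field regime suggested by a ``droplet picture'', in which diffusion dissolves large ordered clusters, and saw no sign of it. They measured a dynamical exponent $z=2$ and attributed it to Model~C \cite{HH,Akkineni}, which has $z=2+\alpha/\nu$. They left open whether Model~C exponents can be derived when there is no feedback on the density.

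The analytical work closest to ours is that of Vojta and Dickman \cite{Vojta} and of Scandolo, Di~Carlo and co-workers \cite{BIMletter,BIMlong}. Vojta and Dickman adapted the heuristic argument of Harris \cite{Harris} to diffusing disorder. In $d\ge2$, they find a clean critical point to be stable against weak disorder if $d\nu>2$ for $z<2$, and if $(d+z-2)\nu>2$ for $z>2$. Scandolo \textit{et al.} recover this criterion to all orders of perturbation theory in a field theory for $q=2$. In $d=4-\epsilon$ they find a new fixed point, distinct from Model~C, at which $\nu=2/(d+z-2)$.

These results concern the stability of particular fixed points. They do not control the particle model, where the disorder is not weak, and Ref.~\cite{BIMlong} explicitly leaves room for non-perturbative fixed points. \emph{We ask which exponents the particle model can have at all, whatever fixed point governs it.} We will prove that they must satisfy
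\begin{equation}\label{eq:main}
\nu D\ge2\ ,\qquad D=\max(d,\,d+z-2)\ ,
\end{equation}
for every $q\ge2$ and $d\ge2$, with an additional logarithm when $d=2$ and $z>2$. We are not aware of earlier rigorous results on the critical behaviour of this model.

For quenched disorder, the corresponding step from a stability criterion to a theorem was taken by Chayes, Chayes, Fisher and Spencer \cite{CCFS}. We borrow their idea that a finite sample cannot resolve a small change in the distribution of the disorder. Related entropic bounds are used in percolation \cite{Dewan}. Two further ingredients are needed here. Firstly, the size of the sample is the number of \emph{distinct particles} that visit a region of space-time. Secondly, to show that the scales being bounded are those of the bulk phase, we need a finite size criterion, such as Holley's for spins on a fixed lattice \cite{Holley}. Diffusing particles correlate distant regions, and the usual way to decouple them \cite{Blondel} requires events that are monotonic in the particle configuration. Ours need not be, so we derive a decoupling inequality without that requirement.

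The model and its observables are defined in \Sref{model}. We derive the bounds in \Sref{results} and discuss their consequences in \Sref{discussion}. The proof of the finite size criterion is in \Aref{criterion}.

\section{Model definitions}\label{sec:model}

\subsection{Off-lattice particle model}

We consider the off-lattice model of Ref.~\cite{Chen} in infinite space $\mathbb{R}^d$, $d\ge2$. Particles $i$ have positions $\xvec_i(s)$ at integer times $s$, which form a Poisson process of density $\rho$, and spins $\sigma_i\in\{1,\ldots,q\}$. Two particles are neighbours if they are within distance $r_0$. A time step has two parts.

1) \emph{Sweep}: Every particle is updated once, in an order given by independent, uniform random numbers. In the update $(i,s)$, the spin $\sigma_i$ is set to $a$ with the heat-bath probability
\begin{equation}\label{eq:heatbath}
e^{\bT n_a}\Big/\sum_{a'=1}^q e^{\bT n_{a'}}\ ,
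\end{equation}
where $n_a$ counts the neighbours currently in state $a$ and $\bT>0$ is the inverse temperature.

2) \emph{Hopping}: Every particle moves a distance $v_0>0$ in an independent, uniformly random direction.

We measure lengths in units such that $r_0+v_0=1$. A sweep of infinitely many particles is well defined: The mean number of sequences of $k$ particles that start next to a given one, each a neighbour of its predecessor and updated before it, is at most $(\rho b)^k/k!$, with $b$ the volume of a ball of radius $r_0$. Every update thus depends on finitely many others.

The trajectories, together with their random numbers, form a Poisson process whose intensity is $\rho$ times a measure $\lambda$ that does not depend on $\rho$. Under $\lambda$, the position at any one time is distributed according to Lebesgue measure. By the Mecke formula \cite{Last}, an average per particle is calculated by adding one \emph{tagged} particle to this process, placed at the origin at the time of observation and given an independent random walk as its past.

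\subsubsection{Observables}\label{sec:observables}

The magnetisation of the tagged spin $\sigma_0$ is
\begin{equation}\label{eq:mag}
\frac{q\,\mathbb{P}(\sigma_0=1)-1}{q-1}\ .
\end{equation}
We write $m(t)$ for its value after $t$ sweeps, starting with all spins equal to $1$. The order parameter is $m_\infty=\limsup_{t\to\infty}m(t)$.

To probe length and time scales, we use a \emph{box} made of the cube $[-L,L]^d$, $L\ge1$, and $t$ consecutive sweeps. Updates inside the box follow \Eref{heatbath}. The initial spins and the outcomes of all updates outside the box are set by a \emph{boundary condition}, which may depend on the trajectories, the order of the updates and all earlier outcomes. Given trajectories and order, let $F$ be the largest magnetisation, \Eref{mag}, that a boundary condition can induce in the tagged spin in the last sweep. This is a maximum over finitely many possibilities, and $0\le F\le1$ by the permutation symmetry of the states. Our main observable is its average,
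\begin{equation}
M(L,t;\rho)=\ave{F}\ .
\end{equation}
The dynamics in a larger region provides an admissible boundary condition for a smaller one. Hence $M$ is non-increasing in $L$ and $t$, and
\begin{equation}\label{eq:m_below_M}
m(t)\le M(L,t)\ ,\qquad m_\infty\le M(L,t)\ .
\end{equation}

For $q=2$ we write $\sigma_i=\pm1$ and set $\sigma_i=+1$ when a uniform random number falls below the corresponding probability, \Eref{heatbath}. That probability increases with every neighbouring spin. At fixed random numbers, any boundary condition therefore gives spins between the $\sigma_i^-$ and $\sigma_i^+$ obtained from the all-minus and the all-plus boundary condition. Using spin-flip symmetry,
\begin{equation}\label{eq:disagree}
M(L,t)=\ave{\sigma_0^+}=\mathbb{P}(\sigma_0^+\ne\sigma_0^-)\ .
\end{equation}

In this case $M$ also bounds the order parameter used in simulations, $\ave{|N^{-1}\sum_i\sigma_i|}$ in the stationary state on a torus, as $N\to\infty$ at fixed density. Indeed, each $\sigma_i$ lies between the $\sigma_i^\pm$ of the box centred on it. The surroundings of two randomly chosen particles converge to independent Poisson processes, so that $N^{-1}\sum_i\sigma_i^\pm\to\pm M$ in mean square.

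\subsubsection{Critical exponents}\label{sec:exponents}

At distance $\delta$ from a critical density $\rho_c$, conventional scaling reads
\begin{equation}
M\simeq L^{-\beta/\nu}\,\Phi_\pm(L/\xi,\,t/L^z)\ ,
\end{equation}
with $\xi\propto\delta^{-\nu}$. On the disordered side, $M$ is cut off once $L\gg\xi$ and $t\gg\tau\propto\xi^z$. We need much less than this, and take either of the following as the definition of the positive exponents $\nu$ and $z$.

\emph{Ordered side}: For some $\beta>0$,
\begin{subequations}\label{eq:def_ordered}
\begin{align}
M(L,\lceil L^z\rceil;\rho_c)&\le L^{-\beta/\nu+o(1)}&&\text{as }L\to\infty\ ,\\
m_\infty(\rho_c+\delta)&\ge\delta^{\beta+o(1)}&&\text{as }\delta\to0^+ .
\end{align}
\end{subequations}

\emph{Disordered side}: For every $\nu'>\nu$ and every $k$,
\begin{equation}\label{eq:def_disordered}
M\big(\lceil\delta^{-\nu'}\rceil,\lceil\delta^{-\nu'z}\rceil;\rho_c-\delta\big)=O(\delta^k)\ .
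\end{equation}
Any exponential or stretched exponential cutoff gives \Eref{def_disordered}. As in Ref.~\cite{CCFS}, these exponents describe disorder-averaged quantities.

\section{Results}\label{sec:results}

\subsection{Changing the density}

The function $F$ depends only on the tagged particle and on the particles that visit $[-L-r_0,L+r_0]^d$ during the $t$ sweeps. Their number $N$ is Poisson distributed with mean $\rho\VC(L,t)$, where $\VC$ is the $\lambda$-measure of such trajectories. All our bounds rest on the following statement.

\emph{For all $q$, $\bT$ and $\rho$, and all $p>1$ and $\varepsilon$ with $p|\varepsilon|\le1$,}
\begin{equation}\label{eq:change}
M\big(L,t;\rho(1+\varepsilon)\big)\le M(L,t;\rho)^{1-1/p}\,e^{p\varepsilon^2\rho\VC}\ .
\end{equation}
\emph{With $u=v_0^2t/L^2$ and a constant $c_d$ that depends only on $d$,}
\begin{subequations}\label{eq:volume}
\begin{align}
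\VC&\le c_d\,L^d\,(1+u)&&\text{for }d\ge2\ ,\label{eq:volume_d}\\
\VC&\le c_2\,L^2\,u/\ln(1+u)&&\text{for }d=2\ .\label{eq:volume_2}
\end{align}
\end{subequations}

To prove \Eref{change}, we note that given $N$, the trajectories are independent with a distribution that does not depend on the density. Averages at density $\rho(1+\varepsilon)$ are thus averages at density $\rho$ with the weight
\begin{equation}\label{eq:weight}
Y=(1+\varepsilon)^Ne^{-\varepsilon\rho\VC}\ .
\end{equation}
From $(1+\varepsilon)^p\le e^{p\varepsilon}$ and $e^y-1-y\le y^2$ for $|y|\le1$,
\begin{equation}
\ln\ave{Y^p}=\rho\VC\big[(1+\varepsilon)^p-1-p\varepsilon\big]\le p^2\varepsilon^2\rho\VC\ .
\end{equation}
H\"older's inequality and $F^{p/(p-1)}\le F$ now give $\ave{YF}\le\ave{Y^p}^{1/p}\ave{F}^{1-1/p}$, which is \Eref{change}.

To prove \Eref{volume}, we count visits to the larger cube $[-4L,4L]^d$ during $3t$ sweeps, beginning with the first sweep of the box. Integrated over $\lambda$, their number is exactly $3t(8L)^d$. A trajectory counted in $\VC$ enters $[-2L,2L]^d$ within the first $t$ sweeps. By the strong Markov property it then makes, on average, at least
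\begin{equation}
G=\sum_{k=0}^{t-1}\mathbb{P}\big(|\Svec_{2k}|_\infty\le2L\big)
\end{equation}
such visits, where $\Svec_k$ is the displacement after $k$ hops. Therefore $\VC\le3t(8L)^d/G$.

Now $\Svec_{2k}$ is distributed like the difference of two independent copies of $\Svec_k$. By Chebyshev's inequality, $|\Svec_k|\le2v_0\sqrt k$ with probability at least $3/4$. That ball is covered by at most $(1+2v_0\sqrt k/L)^d$ disjoint cubes of side $2L$. By the Cauchy--Schwarz inequality, both copies fall into the same cube with probability at least $(9/16)(1+2v_0\sqrt k/L)^{-d}$. Using $(1+2y)^2\le5(1+y^2)$ and bounding the sum by an integral,
\begin{equation}
G\ge\frac{9}{16}\,5^{-d/2}\,\frac tu\int_0^u\!\mathrm{d}y\,(1+y)^{-d/2}\ .
\end{equation}
The integral is at least $2^{-d/2}\min(1,u)$, and for $d=2$ it equals $\ln(1+u)$. This proves \Eref{volume}.

The form of \Eref{heatbath} did not enter. The same bounds hold for any symmetric update rule of range $r_0$, including Metropolis and parallel updating.

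\subsection{The ordered side}

\emph{For every $q\ge2$, exponents defined by \Eref{def_ordered} obey \Eref{main}.}

To see this, we choose $L=\delta^{-2/D}$ and $t=\lceil L^z\rceil$. By \Eref{volume_d}, $\VC=O(L^D)$, so that $\delta^2\VC$ remains bounded as $\delta\to0$. For fixed $p>1$, Eqs.~(\ref{eq:m_below_M}) and (\ref{eq:change}) with $\varepsilon=\delta/\rho_c$ give
\begin{align}
m_\infty(\rho_c+\delta)&\le\text{const}\times M(L,t;\rho_c)^{1-1/p}\nonumber\\
&\le\delta^{(1-1/p)\,2\beta/(\nu D)+o(1)}\ .
\end{align}
Comparison with \Eref{def_ordered} yields $\beta\ge(1-1/p)\,2\beta/(\nu D)$, and \Eref{main} follows as $p\to\infty$. For $q=2$ the argument applies equally to the order parameter on the torus, \Sref{observables}.

\subsection{The disordered phase for $q=2$}\label{sec:phase}

We call a point $(\bT,\rho)$ \emph{disordered} if $m(t)$ decays faster than any power of $t$. For $q=2$ this can be decided in a single box.

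\emph{Let $q=2$ and $\kappa=50(d+1)$. There is an $\ell_*$, depending only on $d$ and $v_0$, such that $(\bT,\rho)$ is disordered if and only if}
\begin{equation}\label{eq:criterion}
M(\ell,\ell)\le\ell^{-\kappa}
\end{equation}
\emph{for some integer $\ell\ge\max(\ell_*,\rho,1/\rho)$. The disordered points form an open set. There is a $\rho_0>0$ such that all points with $\rho<\rho_0$ are disordered, at every temperature.}

The proof is given in \Aref{criterion}, with no attempt to optimise $\kappa$. At each temperature we can now define $\rho_c$ as the infimum of the densities that are not disordered. It is positive, and it is finite if the model orders at any density. In that case $\rho_c$ is itself not disordered, so that
\begin{equation}\label{eq:algebraic}
M(\ell,\ell;\rho_c)\ge\ell^{-\kappa}\quad\text{for all large integers }\ell\ .
\end{equation}
At the edge of the disordered phase, memory thus decays no faster than a power law. For $q>2$ we have no proof of this property. In \Sref{disordered_side} we assume it for those $q$, with an arbitrary $\kappa>0$.

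\subsection{The disordered side}\label{sec:disordered_side}

Consider a box with integer $L$ and $t$, let $\ell=\max(L,t)$, and take two densities with $|\rho'-\rho|\le\rho/2$. Suppose that $M(\ell,\ell;\rho')\ge\ell^{-\kappa}$, whereas $M(L,t;\rho)\le\ell^{-4\kappa}$. \Eref{change} with $p=2$ then gives
\begin{equation}
\ell^{-\kappa}\le M(L,t;\rho')\le\ell^{-2\kappa}\,e^{2(\rho'-\rho)^2\VC/\rho}\ ,
\end{equation}
and therefore
\begin{equation}\label{eq:resolution}
(\rho'-\rho)^2\,\VC(L,t)\ge\tfrac12\,\kappa\rho\ln\ell\ .
\end{equation}
A box can forget its boundary condition only if it sees enough distinct particles to tell $\rho$ from $\rho'$. This has three consequences.

\subsubsection{The exponent inequality}

\emph{Given \Eref{algebraic}, which always holds for $q=2$, exponents defined by \Eref{def_disordered} obey \Eref{main}.}

For small $\delta$, the box in \Eref{def_disordered} meets the conditions of \Eref{resolution} with $\rho=\rho_c-\delta$ and $\rho'=\rho_c$. It has $\VC=O(\delta^{-\nu'D})$ by \Eref{volume_d}. Hence $\nu'D\ge2$ for every $\nu'>\nu$.

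\subsubsection{The logarithm in two dimensions}\label{sec:log}

Let $d=2$. Suppose that $\xi\ge1$ and $\tau$ grow at most like powers of $1/\delta$, and that $z>2$ in the sense that $\tau/\xi^2\ge\delta^{-\theta}$ for some $\theta>0$. Suppose further that the cutoff at $\rho_c-\delta$ is exponential,
\begin{equation}\label{eq:cutoff}
M(L,t)\le\text{const}\times\big(e^{-L/\xi}+e^{-t/\tau}\big)\ .
\end{equation}
This is required only for $L=\lceil K\xi\ln(1/\delta)\rceil$ and $t=\lceil K\tau\ln(1/\delta)\rceil$, with one sufficiently large constant $K$. \emph{Given \Eref{algebraic}, there is then a $c>0$ such that for small $\delta$}
\begin{equation}\label{eq:log}
\tau\ge c\,\delta^{-2}\ln(1/\delta)\ .
\end{equation}

Indeed, \Eref{cutoff} gives $M=O(\delta^K)$, which is below $\ell^{-4\kappa}$ if $K$ is large enough, so \Eref{resolution} applies. On its right-hand side, $\ln\ell\ge\theta\ln(1/\delta)$. On its left-hand side, $u\ge\delta^{-\theta/2}$ for small $\delta$, so that \Eref{volume_2} gives $\VC=O(t/\ln(1/\delta))=O(\tau)$.

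In particular, the pure power law $\tau\propto\delta^{-2}$ is impossible under these conditions, although it would satisfy \Eref{main} with equality. The logarithm has a heuristic counterpart in the variance of the averaged disorder, calculated in Ref.~\cite{Vojta}.

\subsubsection{Temperature as the control parameter}\label{sec:temperature}

Simulations usually vary the temperature at fixed density. Let $(\bTc,\rho_c)$ lie on the boundary of the disordered phase, and define $\nu$ and $z$ by \Eref{def_disordered}, with $M$ now evaluated at $(\bTc-\delta,\rho_c)$. \emph{For $q=2$, these exponents obey \Eref{main}, except possibly when $\bTc$ lies in a set of Lebesgue measure zero.}

Call $(\bTc,\rho_c)$ \emph{regular} if there are points $(\bTc-\delta_n,\rho_n)$ that are not disordered, with $\delta_n\to0^+$ and $\rho_n-\rho_c=O(\delta_n)$. On a smooth critical line $\bTc(\rho)$, every point of non-zero slope is regular. Because $\ell_*$ does not depend on the temperature, \Eref{criterion} fails at all points of the sequence for all $\ell$ beyond a common value. At inverse temperature $\bTc-\delta_n$ we can thus apply \Eref{resolution} with $\rho=\rho_c$ and $\rho'=\rho_n$, and obtain $\nu'D\ge2$ as before. \Aref{regular} shows, without assuming any smoothness, that the temperatures of the remaining points form a null set.

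\section{Discussion and Conclusion}\label{sec:discussion}

\subsection{The droplet picture}

The droplet picture examined in Ref.~\cite{Chen} predicts mean-field behaviour on large scales. Simulations can only show that it is absent up to the largest size studied, whereas \Eref{main} concerns the asymptotic regime. Mean-field theory has $\tau\propto1/\delta$, that is $\nu z=1$. In $d=2$, \Eref{main} then becomes $\max(2,z)\ge2z$, or $z\le1$. \emph{In two dimensions, mean-field behaviour is incompatible with any $z>1$}, and in particular with the diffusive $z=2$ on which the droplet picture rests. With $z=2$ it requires $d\ge4$.

\Eref{change} also limits the extent of a transient mean-field regime. In $d=2$, suppose that the mean-field forms $M(L,t;\rho_c)\le Av_0/L$ and $m_\infty(\rho_c(1+\varepsilon))\ge\varepsilon^{1/2}/A$ hold at $t=\lceil(L/v_0)^2\rceil$ and $\varepsilon=1/(L\sqrt{\rho_c})\le1/p$, for some $p>2$. Since $u\le2$, we have $\varepsilon^2\rho_c\VC\le3c_2$, and so
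\begin{equation}
\varepsilon^{1/2}/A\le(Av_0/L)^{1-1/p}\,e^{3c_2p}\ .
\end{equation}
Solving for $L$, with a constant that depends only on $A$ and $p$,
\begin{equation}
L/v_0\le\text{const}\times\big(v_0\sqrt{\rho_c}\big)^{p/(p-2)}\ .
\end{equation}
Mean-field behaviour is thus confined to \emph{small} scales, essentially $L\lesssim v_0^2\sqrt{\rho_c}$. For the parameters of Ref.~\cite{Chen} this length is about $6r_0$ at $v_0=2r_0$, where a crossover is seen at small sizes, and about $6\cdot10^6r_0$ at $v_0=2000r_0$, where none is seen. As the prefactor is undetermined, this comparison is only qualitative.

\subsection{Model C}

With $\alpha=2-d\nu$, \Eref{main} is equivalent to
\begin{equation}\label{eq:modelC}
\alpha\le0\qquad\text{or}\qquad z\ge2+\alpha/\nu\ .
\end{equation}
\emph{The Model~C relation survives the loss of feedback as an inequality}, which answers in part the question left open in Ref.~\cite{Chen}. The relation $\nu=2/(d+z-2)$ of Refs.~\cite{BIMletter,BIMlong} is the case of equality. If their fixed point describes the particle model in $d=3$, then \Eref{main} is sharp. Any non-perturbative fixed point that might govern the particle model instead is subject to the same bound.

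Table~\ref{tab:classes} lists the consequences. In $d=3$, the Ising value of $\nu$ would require $z\ge2.17$, well above the Model~A value. For the Ising class in $d=2$, on the other hand, $\alpha=0$. Our bound therefore does not decide between $z=2$, as measured in Ref.~\cite{Chen}, and the Model~A value expected if the clean fixed point is stable \cite{Vojta,BIMlong}.

\begin{table}[t]
\caption{\label{tab:classes}Smallest $z$ that \Eref{modelC} allows, given the $\nu$ of a clean universality class, compared with the $z$ of that class under relaxational dynamics. Except for mean-field theory, the latter values are published numerical estimates. The values of $\nu$ are from Refs.~\cite{Wu,Hasenbusch10}.}
\begin{ruledtabular}
\begin{tabular}{lcccll}
class & $d$ & $\nu$ & least $z$ & clean $z$ & status\\
\hline
mean-field & 2 & $1/2$ & $4$ & $2$ & excluded\\
mean-field & 3 & $1/2$ & $3$ & $2$ & excluded\\
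$q=2$ & 2 & $1$ & -- & $2.1665$ \cite{Nightingale} & allowed\\
$q=2$ & 3 & $0.630$ & $2.17$ & $2.02$ \cite{Hasenbusch20} & excluded\\
$q=3$ & 2 & $5/6$ & $12/5$ & $2.2$ \cite{Okano} & excluded\\
$q=4$ & 2 & $2/3$ & $3$ & $2.3$ \cite{daSilva} & excluded\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The Harris criterion}

Ref.~\cite{Chen} explains the changed exponents for $q=3$ and $q=4$ by the Harris criterion for quenched disorder, $\alpha>0$. For moving particles that condition alone is not enough, because \Eref{modelC} permits $\alpha>0$ if the spins relax slowly. Table~\ref{tab:classes} shows that the clean Potts Models are not slow enough, so the conclusion stands.

The bound also constrains the exponents that replace the clean ones. In $d=2$ it reads $1/\nu\le\max(1,z/2)$, which is below $1.08$ for any $z\le2.15$. The values measured by Woo \textit{et al.} \cite{Woo}, $1/\nu=1.03(10)$ for $q=3$ and $1.05(10)$ for $q=4$, are compatible with equality.

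The field theory \cite{BIMlong} suggests that equality holds whenever the density remains coupled to the spins on large scales. By \Sref{log}, equality with pure power laws and exponential cutoffs is possible in $d=2$ only if $z\le2$, and then $\nu=1$. We therefore conjecture that the two-dimensional models with $q=3$ and $q=4$ have either $\nu=1$ exactly or unconventional scaling, for example with logarithmic corrections. The equality on which this conjecture rests is not proved here.

\subsection{Overall conclusion}

The stability criterion for diffusive disorder has a rigorous counterpart that constrains every critical point of the off-lattice Brownian Potts Model. Its origin is that the spins in a correlation volume meet only a limited number of distinct particles during a correlation time. The on-lattice model of Ref.~\cite{Chen} has no density to vary, and our argument does not apply to it.

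Eqs.~(\ref{eq:change}) and (\ref{eq:volume}) and the statements of \Sref{phase} hold without any scaling assumption. The exponent inequalities presuppose a transition with exponents in the sense of \Sref{exponents}. We have not proved that an ordered phase exists, for which the evidence remains numerical \cite{Woo,Chen}, nor that it begins exactly where the disordered phase ends.

\appendix

\section{Finite size criterion}\label{sec:criterion}

Here we prove the statements of \Sref{phase}. Throughout, $q=2$, $C$ denotes constants that depend only on $d$ and $v_0$, and distances in space-time are taken in the maximum norm.

We need one estimate on the random walk. The characteristic function $\varphi(\mathbf{k})$ of a hop is bounded by a Gaussian for $|\mathbf{k}|\le1$, is bounded away from $1$ in modulus for $|\mathbf{k}|\ge1$, and decays like $|\mathbf{k}|^{-(d-1)/2}$, so that $|\varphi|^5$ is integrable. By Fourier inversion, for $s\ge5$ the displacement $\Svec_s$ has a density bounded by
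\begin{equation}\label{eq:kernel}
(2\pi)^{-d}\int\!\mathrm{d}^dk\,|\varphi(\mathbf{k})|^s\le Cs^{-d/2}\ .
\end{equation}

\subsection{Chains of undetermined updates}

Suppose two copies of the dynamics in a box share all trajectories and random numbers, but differ in the outcome of an update. That update must have read a neighbouring spin that differs between the copies. This spin is the outcome of the neighbour's latest update, which took place in the same or the previous sweep and at most $r_0+v_0=1$ away. Repeating the argument produces a \emph{chain} of ever earlier updates with differing outcomes. Its steps have length at most $1$ and it continues until it leaves the box.

For an update $e=(i,s)$, let $Q_\ell(e)$ be the box of half-width $\ell$ centred at $\xvec_i(s)$ that consists of the $\ell$ sweeps up to $s$. We call $e$ \emph{$\ell$-undetermined} if its outcome differs between the all-plus and the all-minus boundary condition on $Q_\ell(e)$. By \Eref{disagree} and the Mecke formula, the mean number of such updates per volume and sweep is $\rho M(\ell,\ell)$.

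We tile space-time with \emph{$\ell$-cells}, cubes of side $\ell$ times $\ell$ sweeps. A cell is \emph{bad} if it contains an $\ell$-undetermined update, which happens with probability $P_\ell$. Then
\begin{subequations}
\begin{align}
P_\ell&\le\rho\,\ell^{d+1}M(\ell,\ell)\ ,\label{eq:P_from_M}\\
M(\ell,\ell)&\le\sqrt{(1+1/\rho)P_\ell}\ .\label{eq:M_from_P}
\end{align}
\end{subequations}
The first is Markov's inequality. For the second, the number of undetermined updates in one sweep and one unit cube of the cell is at most the particle number in that cube times the indicator that the cell is bad. The particle number has second moment $\rho+\rho^2$, and the Cauchy--Schwarz inequality gives \Eref{M_from_P}.

From now on $n=48$, $R=\ell^6$ and $1/\ell\le\rho\le\ell$. We take $\ell\ge\ell_*$, with $\ell_*$ large enough for the finitely many estimates below.

A bad $R$-cell contains an $R$-undetermined update $e$, whose chain reaches distance $R$ from $e$. For $j=1,\ldots,n$, let $e_j$ be the first update on the chain at distance at least $jR/(2n)$ from $e$. Its box $Q_\ell(e_j)$ lies within $Q_R(e)$. Both outcomes of $e_j$ lie between those of the two extreme boundary conditions on $Q_\ell(e_j)$, so $e_j$ is $\ell$-undetermined. The $e_j$ are at least $R/(2n)-1$ apart. We have thus found $n$ bad $\ell$-cells whose centres are at least $R/(3n)$ apart. All lie within distance $R$ of the $R$-cell, so there are at most $R^{n(d+1)}$ ways to choose them.

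\subsection{Decoupling}

\emph{For any $n$ $\ell$-cells whose centres are at least $R/(3n)$ apart,}
\begin{equation}\label{eq:decoupling}
\mathbb{P}(\text{all are bad})\le C\big(P_\ell^{n/2}+e^{-\sqrt\ell}\big)\ .
\end{equation}

To prove this we sort trajectories by the regions they visit, as is done for random interlacements \cite{Sznitman}. Let $I_j$ consist of the sweeps of cell $j$ and the $\ell$ sweeps before them, and let $t_j$ be the first of these. A trajectory \emph{belongs} to cell $j$ if at time $t_j$ it is within $4\ell$ of the spatial centre of the cell. Its restriction to $I_j$, including the random numbers, is its \emph{piece} for that cell. Since $v_0<1$, the pieces determine whether the cell is bad. They form a Poisson process of intensity $\rho\lambda_j$, where $\lambda_j$ has total mass $W=(8\ell)^d$.

If a trajectory belongs to cells $j$ and $j'$, then $R/(3n)\le8\ell+|t_j-t_{j'}|$. The intervals $I_j$ and $I_{j'}$ are then separated by at least $R/(4n)$ hops. By \Eref{kernel}, the displacement across that gap has a density of at most $\gamma=C\ell^{-3d}$. Since $\rho\le\ell$ and $d\ge2$, for $\ell\ge\ell_*$
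\begin{equation}\label{eq:small}
\gamma W\le1\qquad\text{and}\qquad\rho\gamma W^2\le1\ .
\end{equation}

For each non-empty $A\subseteq\{1,\ldots,n\}$, consider the trajectories that belong to exactly the cells in $A$. Their tuples of pieces form a Poisson process with some intensity $\mu_A$, and these processes are independent for different $A$. Applying the Markov property to the cells in order of time,
\begin{equation}
\mu_A\le\mu_A'=\rho\,\gamma^{|A|-1}\bigotimes_{j\in A}\lambda_j\ .
\end{equation}
By \Eref{small}, the total mass $|\mu'_A|$ is at most $1$ if $|A|\ge2$. If $A=\{j\}$, the difference $|\mu_A'|-|\mu_A|$ is the mean number of trajectories that cell $j$ shares with other cells, at most $n\rho\gamma W^2\le n$.

For finite intensities $\mu\le\mu'$ and any function $f\ge0$ of a Poisson process,
\begin{equation}
\ave{f}_\mu=e^{-|\mu|}\sum_{k\ge0}\frac1{k!}\int\! f\,\mathrm{d}\mu^{\otimes k}
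\le e^{|\mu'|-|\mu|}\ave{f}_{\mu'}\ .
\end{equation}
We may therefore replace every $\mu_A$ by $\mu_A'$, at the cost of a factor of at most $\exp(n^2+2^n)$.

Each $\mu_A'$ is a product measure. After the replacement, the cells are thus independent once we condition on the number of tuples for every $A$ with $|A|\ge2$. The sum $Z$ of these numbers is Poisson distributed with mean at most $2^n$, so that
\begin{equation}\label{eq:Ztail}
\mathbb{P}(Z>\sqrt\ell)\le\ave{e^Z}\,e^{-\sqrt\ell}\le Ce^{-\sqrt\ell}\ .
\end{equation}
Cell $j$ now sees a Poisson process of intensity $\rho\lambda_j$, plus $k\le Z$ independent pieces with distribution $\lambda_j/W$. Relative to the Poisson process alone, this has the weight $(N)_k/(\rho W)^k$, where $N$ is the number of pieces and $(N)_k$ the falling factorial. The second moment of the weight is
\begin{equation}
\frac{\ave{(N)_k^2}}{(\rho W)^{2k}}=\sum_{r=0}^k\binom kr^2\frac{r!}{(\rho W)^r}\le e^{k^2/(\rho W)}\ .
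\end{equation}
As $\rho W\ge\ell$, this is at most $e$ when $Z\le\sqrt\ell$. By the Cauchy--Schwarz inequality, each cell is then bad with conditional probability at most $\sqrt{eP_\ell}$. Together with \Eref{Ztail} this proves \Eref{decoupling}.

\subsection{Iteration}

With $a_0=48(d+1)$, the two preceding subsections give
\begin{equation}\label{eq:recursion}
P_R\le CR^{a_0}\big(P_\ell^{24}+e^{-\sqrt\ell}\big)\ .
\end{equation}
Assume \Eref{criterion} for some $\ell_0\ge\max(\ell_*,\rho,1/\rho)$, and let $\ell_{k+1}=\ell_k^6$ and $a_k=2^ka_0$. We show by induction that
\begin{equation}\label{eq:induction}
P_{\ell_k}\le\ell_k^{-a_k}\ .
\end{equation}
For $k=0$ this follows from \Eref{P_from_M}, because $\kappa\ge a_0+d+2$. If it holds for $k$, the first term on the right of \Eref{recursion} is at most $C\ell_{k+1}^{a_0-4a_k}\le\frac12\ell_{k+1}^{-2a_k}$. Since $a_k\le a_0\ln\ell_k$, the second term obeys the same bound provided that
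\begin{equation}
\sqrt{\ell_k}\ge\ln(2C)+18a_0(\ln\ell_k)^2\ ,
\end{equation}
which holds for all $\ell_k\ge\ell_*$. This proves \Eref{induction}.

For $\ell_k\le\ell<\ell_{k+1}$, the monotonicity of $M$ and \Eref{M_from_P} now give $M(\ell,\ell)\le\sqrt{1+1/\rho}\;\ell^{-a_k/12}$. As $a_k\to\infty$ and $m(t)\le M(t,t)$, the point is disordered.

\subsection{The converse and openness}

We compare the infinite system, started from all spins up, with the box of half-width $t^2$ and duration $t$ under the all-plus boundary condition. If the tagged spin differs between the two, its chain leaves the box sideways, because the initial spins agree. The chain then has at least $t^2$ updates in the box, and hence at least $t$ in one sweep. These include a run of $k=\lfloor t/2\rfloor$ distinct, untagged particles, each a neighbour of its predecessor and updated before it. Bounding the probability of such a run by the mean number of runs,
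\begin{equation}
M(t^2,t)\le m(t)+2t\rho\,(2t^2)^d\,\frac{(\rho b)^{k-1}}{k!}\ .
\end{equation}
The last term decays faster than any power of $t$. At a disordered point, so does $M(t^2,t^2)\le M(t^2,t)$, and \Eref{criterion} holds strictly for arbitrarily large $\ell$.

At fixed $\ell$, $M(\ell,\ell)$ is continuous in $(\bT,\rho)$, by the reweighting \Eref{weight} and dominated convergence. A strict inequality in \Eref{criterion} therefore persists in a neighbourhood, and the disordered set is open.

\subsection{Low density}

For small $\rho$, let $t=\lfloor\rho^{-1/(2d)}\rfloor$ and $k=2\kappa+2$. In the last sweep, all particles relevant to $M(t,t)$ lie in $[-2t,2t]^d$. The number of untagged particles in that cube is Poisson distributed with mean at most $4^d\rho^{1/2}$, so it reaches $k$ with probability at most $C\rho^{\kappa+1}$.

Otherwise there are at most $k$ particles, including the tagged one. If the tagged update is $t$-undetermined, its chain has at least $t$ updates in the box, spread over at least $t/k$ sweeps. In each of these sweeps two particles are neighbours. Some pair is therefore in contact during at least $t/k^3$ sweeps.

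Given the final positions, the particles perform independent random walks backwards in time. By \Eref{kernel}, the mean number of contacts of a pair in $t$ sweeps is at most $H=C\ln t$, from any initial separation. By Markov's inequality and the strong Markov property, $j\lceil2H\rceil$ or more contacts have probability at most $2^{-j}$. The probability of $t/k^3$ contacts is thus smaller than any power of $\rho$.

Altogether $M(t,t)\le C\rho^{\kappa+1}$, uniformly in $\bT$. Since $\ell=\lceil1/\rho\rceil\ge t$, \Eref{criterion} holds for this $\ell$ once $\rho$ is below some $\rho_0$ that does not depend on the temperature.

\section{Exceptional temperatures}\label{sec:regular}

The following is a classical argument about tangents of planar sets \cite{Saks}. Let $E$ be the set of boundary points of the disordered phase that are not regular in the sense of \Sref{temperature}. No point of $E$ is disordered. For every $(\bTc,\rho_c)\in E$ and every $K>0$, there is an $r>0$ such that the cone
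\begin{equation}\label{eq:cone}
0<\bTc-\bT<r\ ,\qquad|\rho-\rho_c|\le K(\bTc-\bT)
\end{equation}
contains only disordered points, and hence no point of $E$.

Taking $K=1$, we split $E$ into countably many parts, each of which admits a common $r$ and has diameter less than $r$. Any two points of one part satisfy $|\bT-\bT'|\le|\rho-\rho'|$. The part is therefore the graph of a Lipschitz function $\bT=g(\rho)$ over some set $B$, and we extend $g$ to a Lipschitz function on $\mathbb{R}$.

At almost every point of $B$, the function $g$ is differentiable and $B$ accumulates from both sides. At such a point $g'=0$, since otherwise the graph over $B$ would enter the cone (\ref{eq:cone}) with $K=2/|g'|$ for every $r$. A Lipschitz function maps null sets to null sets, and also maps the set where its derivative vanishes to a null set. Hence $g(B)$ has measure zero, and so does the set of inverse temperatures of all points of $E$.

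\end{document}
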